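# Rotation of the top positroid variety modulo the torus is homotopic to the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the quotient of the top open positroid variety in $\mathrm{Gr}(k,n)$ by the diagonal torus, with $\gcd(k,n)=1$. Yost-Wolff proved that cyclic rotation acts trivially on the compactly supported $\ell$-adic cohomology of $X$. His proof uses the Galashin–Lam computation of this cohomology through knot homology. We give a direct proof by writing down a homotopy from the rotation to the identity of $X(\mathbb C)$. Gaussian elimination then transfers the cohomological statement to every characteristic other than $\ell$, including those dividing $n$.

## 1. Introduction

Fix coprime integers $0<k<n$. Represent a point $V\in\mathrm{Gr}(k,n)$ as the row span of a $k\times n$ matrix with columns $v_i$, $i\in\mathbb Z/n$, and put
$$\Delta_i=\det(v_i,\dots,v_{i+k-1}).$$
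The *top open positroid variety* $\Pi=\Pi^\circ_{k,n}$ is the open subscheme of $\mathrm{Gr}(k,n)$, over $\mathbb Z$, on which all the $\Delta_i$ are invertible. The torus $T=\mathbb G_m^n/\mathbb G_m$ acts on $\Pi$, and so does the rotation $\rho$ given by $(\rho x)_i=x_{i-1}$. Put $X=X^\circ_{k,n}=\Pi/T$.

### Previous results

Galashin and Lam [GL] proved that the cohomology of $X$ lies in even degrees and has total dimension $\frac1n\binom nk$. Their proof identifies it with part of the Khovanov–Rozansky homology of a torus knot, which was computed by Mellit [Me]. They also obtained
$$|\Pi(\mathbb F_q)|=\frac{(q-1)^n}{q^n-1}\,|\mathrm{Gr}(k,n)(\mathbb F_q)|. \tag{1}$$

Yost-Wolff [YW, Theorem 1.1] proved that $\rho$ acts trivially on $H^*_c(X_\Bbbk,\mathbb Q_\ell)$ when $\Bbbk$ is algebraically closed of characteristic prime to $\ell$ and $n$. He used this to explain (1) by means of an anisotropic torus, answering a question of Lam and Reiner.

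His proof is the only one I know. It counts the fixed points of $\rho$, starting from work of Karp [Ka], applies the Deligne–Lusztig fixed point formula, and compares the result with the Betti numbers of Galashin and Lam. The vanishing of odd cohomology is essential to that argument. In [YW, §2.1] he suggests that a conjectural retraction of $X$ onto a compactified Jacobian might lead to a proof by homotopy in characteristic zero.

### What is new

**Theorem 1.** *The map $\rho\colon X(\mathbb C)\to X(\mathbb C)$ is homotopic to the identity.*

**Theorem 2.** *Let $\Bbbk$ be any algebraically closed field and let $\ell\ne\operatorname{char}\Bbbk$ be a prime. Then $\rho$ acts trivially on $H_c^*(X_\Bbbk,\mathbb Q_\ell)$.*

To my knowledge Theorem 1 is new. Theorem 2 is the main theorem of [YW], with the hypothesis $\operatorname{char}\Bbbk\nmid n$ removed. In §5 we deduce [YW, Theorem 1.2] and formula (1) for every $q$.

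The proofs use no result of [GL] or [YW]. They need no Betti numbers, no parity vanishing and no count of the fixed points of $\rho$. Beyond textbook material, including the standard formalism of étale cohomology [SGA], the only input is the following classical theorem. A one-page elementary proof is in [Ep, Theorem 1], where it is stated in transposed form. For a matrix Laurent polynomial $R$, write $R^*(z)=R(1/\bar z)^*$.

**Matrix Fejér–Riesz theorem.** *Let $P(z)=\sum_{p=-N}^N P_pz^p$ be a square matrix that is positive definite almost everywhere on $|z|=1$. Then $P=R^*R$ for a square matrix polynomial $R$ of degree at most $N$ with $\det R(z)\ne0$ for $|z|<1$. This $R$ is unique up to a constant unitary left factor.*

### The idea

A point of $\Pi(\mathbb C)$ is the solution space of a periodic recurrence $Lx=0$ of order $k$. The adjoint of $L$, shifted by $k$ steps, is another such recurrence $L^\dagger$. Applying $\dagger$ twice rotates by $k$ steps. The formula
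$$L_s=SLR^{-1},\qquad R^*R=(1-s)I+sL^*L,\qquad S^*S=(1-s)I+sLL^* \tag{2}$$
deforms $L$ into $L^\dagger$, up to diagonal factors. Hence $\rho^k$ is homotopic to the identity.

The description of $\Pi$ by recurrences is standard [MOST, Kr]. Up to complex conjugation and relabelling, $\dagger$ is projective duality of polygons, or the twist of [MS], whose square is known to be a rotation modulo $T$. Formula (2) is a periodic form of a shifted Cholesky step in Rutishauser's LR algorithm. Similar refactorizations are used for integrable systems in [MV, Iz].

## 2. Splitting off the torus

Define $\delta\colon\Pi\to T$ by $\delta(V)=[\Delta_1:\dots:\Delta_n]$. Then $\delta$ commutes with $\rho$, and
$$\delta(tV)=\phi(t)\delta(V),\qquad\text{where }\phi(t)_i=t_it_{i+1}\cdots t_{i+k-1}.$$
Choose $a>0$ with $ak=1+bn$, and put $\psi(t)_i=t_it_{i+k}\cdots t_{i+(a-1)k}$. Then
$$\phi\psi(t)_i=\psi\phi(t)_i=t_i\,(t_1\cdots t_n)^b,$$
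so $\phi$ is an automorphism of $T$. Therefore $(t,V)\mapsto tV$ is an isomorphism $T\times\delta^{-1}(1)\to\Pi$. We identify $X$ with $\delta^{-1}(1)$ and obtain a $\rho$-equivariant isomorphism over $\mathbb Z$:
$$\Pi\cong T\times X. \tag{3}$$
In particular, $X(\mathbb C)$ is a complex manifold.

## 3. The homotopy

### Periodic band matrices

Let $\mathcal A$ be the algebra of complex $\mathbb Z\times\mathbb Z$ matrices $A$ that satisfy $A_{i+n,j+n}=A_{ij}$ and have finitely many nonzero diagonals. *Diagonal $d$* consists of the entries $A_{i,i+d}$. The algebra acts on the space $\mathbb C^{\mathbb Z}$ of all sequences. We identify the $n$-periodic sequences with $\mathbb C^n$.

Cutting into $n\times n$ blocks gives an isomorphism $\mathcal A\cong \mathrm{Mat}_n(\mathbb C[z,z^{-1}])$:
$$A(z)=\sum_p\,(A_{i,j+pn})_{1\le i,j\le n}\;z^p .$$
It has three immediate properties.

- The conjugate transpose of $A$ corresponds to $A^*(z)=A(1/\bar z)^*$.
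- $A$ is upper triangular if and only if $A(z)$ is a polynomial and $A(0)$ is upper triangular.
- For $\zeta\ne0$, $A$ acts on the sequences satisfying $x_{i+n}=\zeta x_i$ by the matrix $A(\zeta)$.

Call $R\in\mathcal A$ *outer* if it is upper triangular with positive main diagonal, $R(z)$ has degree at most $1$, and $\det R(z)\neq0$ for $|z|<1$.

**Lemma 3.** *Let $P=P_{-1}z^{-1}+P_0+P_1z$ be positive definite almost everywhere on $|z|=1$. Then $P=R^*R$ for a unique outer $R$, and $R$ depends continuously on $P$.*

*Proof.* Apply the Fejér–Riesz theorem. By QR decomposition, exactly one choice of the unitary factor makes $R(0)$ upper triangular with positive diagonal.

For continuity, let $P^{(\nu)}\to P$, with all terms and the limit as in the statement. Let $A_\nu+B_\nu z$ be the outer factor of $P^{(\nu)}$. These factors are bounded, because $A_\nu^*A_\nu+B_\nu^*B_\nu=P^{(\nu)}_0$. Any subsequential limit $R$ satisfies $R^*R=P$, so $\det R\not\equiv0$. By Hurwitz's theorem, $\det R$ has no zero in $|z|<1$. In particular the triangular matrix $R(0)$ is invertible, so its nonnegative diagonal entries are positive. Thus every subsequential limit is the outer factor of $P$. ∎

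### Recurrences

Say that $L\in\mathcal A$ has *order $k$* if it is supported on diagonals $0,\dots,k$ and has no zero entry on diagonals $0$ and $k$. The recurrence $Lx=0$ can then be solved uniquely from any $k$ consecutive values of $x$. So $\ker L\subset\mathbb C^{\mathbb Z}$ has dimension $k$. Also, $L(z)$ has degree at most $1$, because $k<n$.

Let $\mathcal L$ be the space of those $L$ of order $k$ whose kernel consists of $n$-periodic sequences. Equivalently, $\dim\ker L(1)=k$. For $L\in\mathcal L$ we have
$$\det L(z)\ne0\quad\text{for all } z\neq1. \tag{4}$$
Indeed, $L(0)$ is triangular with nonzero diagonal, and no nonzero periodic sequence satisfies $x_{i+n}=\zeta x_i$ with $\zeta\ne1$.

Any $k$ consecutive coordinates are independent on $\ker L$, so $\ker L\in\Pi(\mathbb C)$. Since $L(1)$ has constant rank, we obtain a continuous map
$$\pi\colon\mathcal L\to X(\mathbb C),\qquad L\mapsto \ker L \bmod T .$$

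The map $\pi$ has a continuous section $\sigma$. Indeed, for $V\in X(\mathbb C)\subset\Pi(\mathbb C)$ and each $i$ there is a unique relation
$$v_i+L_{i,i+1}v_{i+1}+\dots+L_{i,i+k}v_{i+k}=0.$$
Its coefficients depend continuously on $V$, and $L_{i,i+k}\ne0$ because $\Delta_i\neq0$. With $L_{ii}=1$, they form a matrix $\sigma(V)$ of order $k$ whose kernel is $V$.

Let $\Sigma\in\mathcal A$ be the shift $(\Sigma x)_i=x_{i+1}$. It is unitary and acts on periodic sequences as $\rho^{-1}$. For $L\in\mathcal L$ put
$$L^\dagger=\Sigma^kL^*.$$
This matrix has order $k$, and $L^\dagger(1)=\Sigma(1)^kL(1)^*$ has the same rank as $L(1)$. So $\dagger$ is a continuous map $\mathcal L\to\mathcal L$. Since $L^{\dagger\dagger}=\Sigma^kL\Sigma^{-k}$, we have
$$\pi(L^{\dagger\dagger})=\rho^{-k}\pi(L). \tag{5}$$

**Proposition 4.** *The maps $\pi$ and $\pi\circ\dagger$ from $\mathcal L$ to $X(\mathbb C)$ are homotopic.*

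*Proof.* Let $L\in\mathcal L$ and $s\in[0,1]$. By (4) and Lemma 3 there are unique outer $R$ and $S$, continuous in $(L,s)$, with
$$R^*R=(1-s)I+sL^*L,\qquad S^*S=(1-s)I+sLL^*.$$
These equations give $S^*S\,L=L\,R^*R$. So we can define a rational matrix function of $z$ by either of the two expressions
$$L_s=S\,L\,R^{-1}=(S^*)^{-1}L\,R^*. \tag{6}$$

*The endpoints.* At $s=0$ we have $R=S=I$, so $L_0=L$.

At $s=1$ we have $R^*R=L^*L$ and $S^*S=(L^\dagger)^*L^\dagger$. Choose diagonal unitary $D,E\in\mathcal A$ such that $DL$ and $EL^\dagger$ have positive main diagonals. Both are outer by (4), so uniqueness gives $R=DL$ and $S=EL^\dagger$. Hence $L_1=EL^\dagger D^{-1}$. This lies in $\mathcal L$ and has kernel $D\ker L^\dagger$, so $\pi(L_1)=\pi(L^\dagger)$.

*For $s<1$, $L_s$ has order $k$.* Now $R^*R$ and $S^*S$ are positive definite on the whole unit circle. So $R(z)$ is invertible for $|z|\le1$, and $S^*(z)$ is invertible for $|z|\ge1$. The first expression in (6) has no pole in $|z|\le1$, and the second has none in $1\le|z|<\infty$. Thus $L_s$ is a polynomial, and in $\mathcal A$ we have
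$$L_sR=SL,\qquad S^*L_s=LR^*. \tag{7}$$

Multiplication on either side by an upper triangular matrix with positive main diagonal keeps the lowest nonzero diagonal in place and rescales its entries by positive numbers. So the first identity in (7) shows that the lowest nonzero diagonal of $L_s$ is diagonal $0$, and that it has no zero entry. Likewise, since $S^*$ and $R^*$ are lower triangular, the second identity shows that the highest nonzero diagonal is diagonal $k$, and that it has no zero entry.

*For $s<1$, $L_s$ lies in $\mathcal L$.* By (7), $R$ maps $\ker L$ into $\ker L_s$. It acts on periodic sequences by the invertible matrix $R(1)$. So $\ker L_s$ contains, and hence equals, a $k$-dimensional space of periodic sequences.

*Continuity.* For every $s\in[0,1]$ we now know that $L_s\in\mathcal L$, so $L_s(z)$ has degree at most $1$. Its coefficients are therefore fixed linear combinations of its values at $z=0$ and $z=\frac12$. At these two points $R(z)$ is always invertible, so $S(z)L(z)R(z)^{-1}$ is continuous in $(L,s)$.

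Thus $(L,s)\mapsto\pi(L_s)$ is the required homotopy. ∎

**Proof of Theorem 1.** Proposition 4 and (5) give
$$\pi\;\simeq\;\pi\circ\dagger\;\simeq\;\pi\circ\dagger\circ\dagger\;=\;\rho^{-k}\circ\pi .$$
Composing with the section $\sigma$ gives $\mathrm{id}\simeq\rho^{-k}$. Since $\rho^n=\mathrm{id}$ and $\gcd(k,n)=1$, the map $\rho$ is a power of $\rho^{-k}$. ∎

## 4. Arbitrary characteristic

In this section schemes are taken over $\mathbb Z[1/\ell]$. For a separated scheme of finite type $f\colon Y\to\operatorname{Spec}\mathbb Z[1/\ell]$, put $\mathcal H^i(Y)=R^if_!\mathbb Q_\ell$. By proper base change, its stalk at a geometric point $\operatorname{Spec}\Bbbk$ is $H^i_c(Y_\Bbbk,\mathbb Q_\ell)$.

Call $Y$ *good* if all the sheaves $\mathcal H^i(Y)$ are lisse. Lisse sheaves are closed under kernels, cokernels and extensions, and hence under direct summands. This gives two rules.

- **(a)** A scheme with a finite stratification by good schemes is good. This follows from the long exact sequence of an open subscheme and its complement.
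- **(b)** $Y$ is good if and only if $Y\times\mathbb G_m$ is good. This follows from the Künneth formula $\mathcal H^i(Y\times\mathbb G_m)\cong\mathcal H^{i-1}(Y)\oplus\mathcal H^{i-2}(Y)(-1)$.

**Lemma 5.** *$X$ is good.*

*Proof.* By (3) and (b), it suffices to treat $\Pi$. We cut it into tori, in the spirit of Deodhar's decomposition [De].

Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$, and let $M\in\mathrm{GL}_k(\mathbb Z)$ have columns $m_1,\dots,m_k$. Let $Y_r(M)\subset(\mathbb A^k)^r$ be the open subscheme of tuples $(u_1,\dots,u_r)$ such that any $k$ consecutive terms of
$$m_1,\dots,m_k,\ u_1,\dots,u_r,\ e_1,\dots,e_k$$
form a basis. Normalizing the first $k$ columns of a point of $\Pi$ gives $\Pi\cong Y_{n-k}(I)$.

The defining condition involves the $m_i$ and $e_i$ only through the spans $\langle m_j,\dots,m_k\rangle$ and $\langle e_1,\dots,e_j\rangle$. So for $b,b'\in\mathrm{GL}_k(\mathbb Z)$, with $b$ upper and $b'$ lower triangular, the map $u_i\mapsto bu_i$ gives
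$$Y_r(M)\cong Y_r(bMb'). \tag{8}$$

We show by induction on $r$ that $Y_r(w)$ is good for every permutation matrix $w=(w_1,\dots,w_k)$. For $r=0$, all the determinants involved are $0$ or $\pm1$, so $Y_0(w)$ is empty or is the base scheme.

For $r>0$, stratify $Y_r(w)$ by the set $J$ of nonzero coordinates of $u_1$. Put
$$e_J=\sum_{j\in J}e_j,\qquad M=(w_2,\dots,w_k,e_J).$$
Every minor of $M$ is $0$ or $\pm1$. If $\det M=0$, the stratum is empty. Otherwise write $u_1=d\,e_J$, where $d\in\mathbb G_m^J$ is viewed as a diagonal matrix with entries $1$ outside $J$. Applying $d^{-1}$ to the whole list only rescales the $w_i$ and $e_i$. Hence the stratum is isomorphic to $\mathbb G_m^J\times Y_{r-1}(M)$.

Now apply Gaussian elimination to $M$. The lowest nonzero entry of the last column is $\pm1$. Use it to clear the entries above it by row operations, and then the entries to its left by column operations. Delete its row and column. The minors of the remaining matrix are, up to sign, minors of $M$, so the process can be repeated. After adjusting signs, we find that $bMb'$ is a permutation matrix for some $b,b'$ as in (8).

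By (8) and induction, $Y_{r-1}(M)$ is good. By (b) and (a), so is $Y_r(w)$. ∎

**Proof of Theorem 2.** By Theorem 1, $\rho$ acts trivially on the singular homology of the complex manifold $X(\mathbb C)$. It preserves the orientation, so by Poincaré duality it acts trivially on $H_c^*(X(\mathbb C),\mathbb Q)$. By Artin's comparison theorem it acts trivially on $H^*_c(X_{\mathbb C},\mathbb Q_\ell)$.

By Lemma 5, the image of $\rho^*-1$ on $\mathcal H^i(X)$ is a lisse sheaf on the connected scheme $\operatorname{Spec}\mathbb Z[1/\ell]$. Its stalk at $\operatorname{Spec}\mathbb C$ is zero. Hence its stalk at $\operatorname{Spec}\Bbbk$ is zero too. ∎

## 5. The point count

For completeness we deduce the second theorem of [YW]. The strategy is Yost-Wolff's. The splitting (3) replaces his use of Galois cohomology, and a rank argument replaces the Moore determinant.

Let $q$ be any prime power and let $F$ be the $q$-power Frobenius. As in [YW], choose $g\in\mathrm{PGL}_n(\overline{\mathbb F}_q)$ with $g^{-1}F(g)=\rho$. Then $\Pi'=g\Pi$ and $T'=gTg^{-1}$ are defined over $\mathbb F_q$. The torus $T'$ is anisotropic, with $T'(\mathbb F_q)\cong\mathbb F_{q^n}^\times/\mathbb F_q^\times$.

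**Corollary 6.** *For every prime power $q$,*
$$\frac{|\Pi(\mathbb F_q)|}{|T(\mathbb F_q)|}=\frac{|\Pi'(\mathbb F_q)|}{|T'(\mathbb F_q)|}=\frac{|\mathrm{Gr}(k,n)(\mathbb F_q)|}{|T'(\mathbb F_q)|}.$$
*In particular, (1) holds.*

*Proof.* Put $F'=\rho F$, so that $F(gV)=gF'(V)$. Then $g$ identifies the $F'$-fixed points of $\mathrm{Gr}(k,n)$, $\Pi$, $X$ and $T$ with the $\mathbb F_q$-points of $\mathrm{Gr}(k,n)$, $\Pi'$, $gX$ and $T'$ respectively.

By (3), the first two ratios are $|X^F|$ and $|X^{F'}|$. By Theorem 2, $F$ and $F'$ induce the same map on $H_c^*(X_{\overline{\mathbb F}_q},\mathbb Q_\ell)$ for $\ell\nmid q$. The Grothendieck–Lefschetz trace formula, applied to $X$ and $gX$, gives the first equality.

For the second equality, we show that every $F'$-fixed $V\in\mathrm{Gr}(k,n)$ lies in $\Pi$. Since $F$ preserves ranks and $\rho$ shifts the columns, the number
$$d_j=\dim\langle v_{i+1},\dots,v_{i+j}\rangle$$
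does not depend on $i$. If $d_j=d_{j+1}$, then for all $i$
$$\langle v_{i+1},\dots,v_{i+j}\rangle=\langle v_{i+1},\dots,v_{i+j+1}\rangle=\langle v_{i+2},\dots,v_{i+j+1}\rangle .$$
This common subspace contains every column, so $d_j=k$. Hence $d_j$ increases strictly from $d_0=0$ until it reaches $k$. Therefore $d_k=k$, which says that $V\in\Pi$. ∎
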